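\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\pv}{\mathrm{p.v.}\!}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\intpart}[1]{\lfloor #1\rfloor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Obstacle problems for integro-differential operators: a short proof of the smoothness of free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abatangelo and Ros-Oton that, in obstacle problems for stable operators with smooth kernels, the free boundary is $C^\infty$ near regular points. We also recover their sharp result for obstacles of finite regularity, under weaker assumptions.

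A hodograph transform reduces the problem to one nonlocal equation with an explicit weight, which we differentiate in the tangential directions. The only boundary estimate we need is the basic one for $u/d^s$ in $C^{1,\alpha}$ domains.
\end{abstract}

\maketitle

\section{Introduction}

Optimal stopping of a symmetric stable process leads to the obstacle problem
\begin{equation}\label{obstacle}
\min\{Lv,\,v-\varphi\}=0\quad\text{in }\R^n,\qquad \lim_{|X|\to\infty}v(X)=0,
\end{equation}
in which $\{\varphi>0\}$ is bounded and
\begin{equation}\label{L}
Lu(X)=\pv\int_{\R^n}\big(u(X)-u(Y)\big)K(X-Y)\,dY.
\end{equation}
Here $s\in(0,1)$, $0<\lambda\le\Lambda$, and
\begin{equation}\label{K}
K\text{ is even and homogeneous of degree }-n-2s,\qquad \lambda\le K\le\Lambda\ \text{ on }\Sn.
\end{equation}
Background and applications can be found in \cite[Chapter 4]{FR}. A point $X_0$ of the free boundary $\partial\{v>\varphi\}$ is called \emph{regular} if
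\begin{equation}\label{regular}
cr^{1+s}\le\sup_{B_r(X_0)}(v-\varphi)\le Cr^{1+s}\qquad\text{for some }c,C>0\text{ and all small }r>0.
\end{equation}

For the fractional Laplacian, Caffarelli, Salsa, and Silvestre \cite{CSS} showed that the free boundary is $C^{1,\alpha}$ near such points. Its smoothness was then obtained in \cite{KPS,DS} for $s=\frac12$ and in \cite{KRS,JN} for all $s$, always through a local problem in one more dimension. For general kernels, the $C^{1,\alpha}$ regularity is due to Caffarelli, Ros-Oton, and Serra \cite{CRS}, and the smoothness to Abatangelo and Ros-Oton \cite{AR}. The purpose of this note is to give a simple proof of their result, which reads as follows.

\begin{theorem}\label{thm:smooth}
Let $L$ be given by \eqref{L}-\eqref{K}, with $K\in C^\infty(\Sn)$. Let $\varphi\in C^\infty(\R^n)$ with $\{\varphi>0\}$ bounded, and let $v$ solve \eqref{obstacle}. Then the free boundary is $C^\infty$ near every regular point.
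\end{theorem}

We deduce it from a statement in finite regularity.

\begin{theorem}\label{thm:finite}
Let $\theta>2$, $\theta\notin\N$, and let $L$ be given by \eqref{L}-\eqref{K}, with $K\in C^{\intpart\theta+1}(\Sn)$. Let $\varphi\in C^{\theta+s}(\R^n)$ with $\{\varphi>0\}$ bounded, and let $v$ solve \eqref{obstacle}. Then the free boundary is $C^\theta$ near every regular point.
\end{theorem}

This contains \cite[Theorem 1.2]{AR}, where it is also assumed that $\theta\pm s\notin\N$ and $K\in C^{2\theta-1}(\Sn)$.

\subsection{Strategy of the proof}

Let $w$ be the height of $v$ above the obstacle. We parametrize its level sets by a function $\psi$, through
\[
w\big(x',\psi(x)\big)=\frac{x_n^{1+s}}{1+s},\qquad x_n\ge0,
\]
so that the free boundary is the graph of $\psi(\cdot,0)$. If $\partial$ is a tangential derivative and $\zeta$ a cutoff, then
\begin{equation}\label{intro-eq}
\pv\int_{\{y_n>0\}}\big(\partial\psi(x)-\partial\psi(y)\big)\,K\big(x'-y',\psi(x)-\psi(y)\big)\,\zeta(y)\,y_n^s\,dy=\text{lower order terms}.
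\end{equation}
The proof rests on three observations.

First, the weight in \eqref{intro-eq} is exactly $y_n^s$, which tangential derivatives do not see. Thus $\psi$ is the only unknown, and there is no coefficient whose regularity has to be established separately.

Second, the linearized operator is $L$ itself, acting on multiples of $\partial_nw$. It is therefore controlled by the known $C^\alpha$ estimate for $u/d^s$ in $C^{1,\alpha}$ domains. We use this same estimate at every stage.

Third, that estimate allows a right-hand side of size $d^{\alpha-s}$. Interpolation against the initial $C^{1,\alpha}$ bound shows that all the errors produced by differentiating \eqref{intro-eq} have this size. Consequently we never need to improve the boundary regularity of $\psi$ in the normal direction.

\subsection{Relation to earlier proofs}

The proof in \cite{AR} goes through boundary Schauder and boundary Harnack estimates of every order. These require a delicate analysis of $L(d^s)$, a theory of equations for functions of polynomial growth, and higher order blow-up arguments. Those linear estimates are of independent interest; we neither use nor reprove them.

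A second proof of Theorem \ref{thm:smooth} was found by Barrios, Ros-Oton, and Weidner \cite{BRW}. They write a weighted nonlocal equation for the quotients $\partial_iw/\partial_nw$ (see \cite{TTV} for the local case), flatten the boundary, and take tangential increments. To estimate the increments they develop integration by parts formulas, a De Giorgi iteration, and a Liouville theorem, and to control the weight they rely on higher order estimates of the type proved in \cite{AR}. Svinger and Weidner \cite{SW} recently treated the parabolic problem for $s>\frac12$ along these lines, using only tangential regularity. They prove two new boundary estimates, one for the weight and one for the quotients.

These two works are the closest to ours. Equation \eqref{intro-eq} is their quotient equation in different coordinates, and the idea of bootstrapping it tangentially is theirs. What we add is the choice of coordinates, which removes the unknown weight, and the interpolation argument, which removes the need for any new linear theory.

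The tools themselves are classical. Hodograph transforms were brought to free boundary regularity by Kinderlehrer and Nirenberg \cite{KN}, and were applied to the extended problem in \cite{KPS,KRS}. The iteration on incremental quotients follows \cite[Section 5.3]{CC}, and resembles the bootstrap for nonlocal minimal graphs in \cite{BFV}. Bounding products of intermediate derivatives by interpolation is the usual proof of tame estimates, as in \cite[Appendix A]{H}.

\subsection{Organization of the paper}

In Section \ref{sec:hodograph} we state the results we quote and derive the equation for $\psi$. Section \ref{sec:estimates} contains one estimate for the linearized operator and one for the errors. They are combined in Section \ref{sec:bootstrap} to prove Theorems \ref{thm:smooth} and \ref{thm:finite}. Two auxiliary lemmas are proved in the appendix.

\subsection{Notations}

We assume $n\ge2$, since otherwise there is nothing to prove. We set $\Omega=\{v>\varphi\}$ and $d=\operatorname{dist}(\cdot,\Omega^c)$. Capital letters $X,Y,Z$ denote the original variables and $x,y$ the hodograph variables, with $x=(x',x_n)$ and $Q_R=(-R,R)^{n-1}\times(0,R)$.

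We fix a tangential direction $e\in\{e_1,\dots,e_{n-1}\}$ and write $\partial=\partial_e$. For small $h>0$ we put $u^h=u(\cdot+he)$, $\Delta_hu=u^h-u$, and
\[
D_h^\gamma u=h^{-\mu}\Delta_h\partial^lu\qquad\text{if }\gamma=l+\mu,\quad l\in\{0,1,2,\dots\},\quad\mu\in(0,1].
\]

All estimates are local: unless a set is specified, they hold in a neighbourhood of the origin, which may shrink finitely many times. Constants and neighbourhoods may depend on $v$, $\varphi$, $K$, $\theta$ and on the cutoffs, but \emph{never on $h$ or on the point considered}. We write
\[
u=O_\gamma(d^a)\qquad\text{if}\qquad\big\|u\big(X+d(X)\,\cdot\,\big)\big\|_{C^\gamma(B_{1/2})}\le Cd(X)^a\quad\text{for }X\in\Omega,
\]
and we define $u=O_\gamma(x_n^a)$ in the same way in $\{x_n>0\}$. By a covering argument, $B_{1/2}$ may be replaced by $B_{3/4}$. Such bounds can be multiplied. Moreover, if $u=O_\gamma(d^a)$ and $u\ge cd^a$, then $u^p=O_\gamma(d^{ap})$ for every $p\in\R$.

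\section{The obstacle problem in hodograph variables}\label{sec:hodograph}

In this section we derive the precise form of \eqref{intro-eq}. From now on the hypotheses of Theorem \ref{thm:finite} are in force, and the origin is a regular point.

We may assume that $\varphi$ has compact support. Indeed, $v\ge0$ by the maximum principle. If $0\le\eta\le1$ is a cutoff equal to $1$ near $\{\varphi>0\}\cup\{0\}$, then $\varphi\le\eta\varphi\le v$, so $v$ also solves \eqref{obstacle} with obstacle $\eta\varphi$.

\subsection{Known results}

We use three results on nonlocal equations, all of which predate \cite{AR}. The first is the $C^{1,\alpha}$ regularity of the free boundary from \cite[Theorem 1.1]{CRS}. For the class of obstacles stated here, see \cite[Theorem 4.4.1]{FR}.

\begin{theorem}\label{thm:CRS}
Let $\varphi\in C^\gamma_c(\R^n)$, with $\gamma>\max\{2,1+2s\}$. Then $v\in C^1(\R^n)$, the functions $v$ and $\nabla v$ are bounded, and the regular points form an open subset of the free boundary. Near each of them, after a rotation, $\Omega=\{X_n>g(X')\}$ with $g\in C^{1,\alpha_0}$ for some $\alpha_0>0$.
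\end{theorem}

The other two are linear estimates of Ros-Oton and Serra. We use them after translation and scaling.

\begin{theorem}[{\cite[Theorem 1.2 and Proposition 3.2]{RS17}}]\label{thm:boundary}
Let $0<\alpha<s$, and let $\Omega$ be a $C^{1,\alpha}$ domain. Assume that $|u|\le1$ in $\R^n$, $Lu=f$ in $\Omega\cap B_1$, and $u=0$ in $B_1\setminus\Omega$.
\begin{itemize}
\item[(i)] If $f$ is bounded, then $u/d^s\in C^\alpha(\overline\Omega\cap B_{1/2})$.
\item[(ii)] If $|f|\le d^{\alpha-s}$, then for every $Z\in\partial\Omega\cap B_{1/2}$ there is a number $q$ with $|q|\le C$ and
\[
|u(Y)-q\,\tilde d(Y)^s|\le C|Y-Z|^{s+\alpha}\qquad\text{for }Y\in B_1.
\]
\end{itemize}
Here $\tilde d$ is a regularized distance, comparable to $d$, and neither $\tilde d$ nor $C$ depends on $u$ or $Z$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1 and Corollary 3.5]{RS16}}]\label{thm:interior}
Let $K\in C^1(\Sn)$ and $0\le\sigma<2s$. If $u$ is bounded and $Lu=f$ in $B_{3/4}$, then
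\[
\|u\|_{C^{1+s}(B_{1/2})}\le C\Big(\|f\|_{C^{1-s}(B_{3/4})}+\sup_{Y\in\R^n}\frac{|u(Y)|}{(1+|Y|)^{\sigma}}\Big).
\]
\end{theorem}

The last estimate is usually stated with $\sigma=0$. The general case follows because the part of $u$ outside $B_2$ contributes a Lipschitz function to $f$. We apply these theorems to bounded continuous functions whose right-hand sides are locally $C^{1-s}$ in $\Omega$. For such functions the weak, viscosity, and pointwise notions of solution agree.

\subsection{A regularized obstacle}

If $\varphi$ has only finite regularity, it is convenient to smooth it inside $\Omega$. This does not affect the equation $Lv=0$ there.

\begin{lemma}\label{lem:obstacle}
There is $\tilde\varphi\in C^2_c(\R^n)$, with $|\tilde\varphi-\varphi|\le Cd^2$ near the origin, such that $w:=v-\tilde\varphi$ has the following property. The functions $f_i:=L(\partial_iw)$ are bounded in $\Omega$, and
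\begin{equation}\label{f-bounds}
|D^mf_i|\le Cd^{-b}\qquad\text{whenever}\quad 0\le m\le\intpart\theta+1,\quad b>0,\quad b\ge m+1+s-\theta.
\end{equation}
In particular, $f_i=O_1(1)$.
\end{lemma}

If $\varphi\in C^\infty_c$, one simply takes $\tilde\varphi=\varphi$. The general case is proved in the appendix. Note that, near the origin, $w$ and $\nabla w$ vanish outside $\Omega$.

\subsection{The hodograph transform}

Let $g$ be as in Theorem \ref{thm:CRS}.

\begin{lemma}\label{lem:hodograph}
We have $\nabla w=O_{1+s}(d^s)$ and $\partial_nw\ge cd^s$. Moreover, there is a bi-Lipschitz map $\Psi(x)=(x',\psi(x))$, from some $\overline{Q_{R_0}}$ onto a neighbourhood of $0$ in $\overline\Omega$, such that
\begin{equation}\label{hodograph}
w(\Psi(x))=\frac{x_n^{1+s}}{1+s},\qquad\psi(x',0)=g(x'),\qquad\partial_n\psi\ge c>0,\qquad\nabla\psi=O_{1+s}(1).
\end{equation}
Finally, for every sufficiently small $\alpha>0$,
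\begin{equation}\label{initial}
\nabla D_h^\alpha\psi=O_s(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell(X)=X_n-g(X')$. Since $g\in C^{1,\alpha_0}$, we have
\[
d/\ell=\big(1+|\nabla g(X')|^2\big)^{-1/2}+O(\ell^{\alpha_0})\qquad\text{and}\qquad|\nabla(d/\ell)|\le C/\ell.
\]
Hence $d/\ell$ is positive and H\"older continuous up to $\partial\Omega$. Applying Theorem \ref{thm:boundary}(i) to each $\partial_iw$, we find $\nabla w=\ell^sV$, with $V$ H\"older continuous up to $\partial\Omega$. Integration in $X_n$ gives
\[
w=\ell^{1+s}V_0,\qquad V_0(X)=\int_0^1\tau^s\,V_n\big(X',g(X')+\tau\ell(X)\big)\,d\tau,
\]
and $V_0$ is H\"older continuous as well. By \eqref{regular} we have $V_0(0)>0$, and so $V_n(0)=(1+s)V_0(0)>0$. Thus $\partial_nw\ge cd^s$ and $w\ge cd^{1+s}$. Since $|\nabla w(Y)|\le C(d(X)+|Y-X|)^s$ for all $Y\in\R^n$, Theorem \ref{thm:interior} at scale $d(X)$ yields $\nabla w=O_{1+s}(d^s)$.

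Now let $U=((1+s)w)^{1/(1+s)}$. Then
\[
\nabla U=\big((1+s)w\big)^{-\frac s{1+s}}\nabla w=\big((1+s)V_0\big)^{-\frac s{1+s}}V.
\]
The first expression shows that $\nabla U=O_{1+s}(1)$. The second shows that $\nabla U$ is H\"older continuous up to $\partial\Omega$, with $\partial_nU\ge c$. We let $\Psi$ be the inverse of $X\mapsto(X',U(X))$. As
\[
\nabla\psi=\frac{(-\nabla_{X'}U,1)}{\partial_nU}\circ\Psi,
\]
we obtain \eqref{hodograph}, and $\nabla\psi\in C^{\alpha_1}(\overline{Q_{R_0}})$ for some $\alpha_1>0$. Therefore $|\Delta_h\nabla\psi|\le Ch^{\alpha_1}$ and $\Delta_h\nabla\psi=O_1(1)$. Interpolating between $C^0$ and $C^1$, we get \eqref{initial} for all $\alpha\le(1-s)\alpha_1$.
\end{proof}

We fix once and for all an exponent $\alpha$ for which \eqref{initial} holds, with
\[
0<\alpha<\min\{s,\ \alpha_0,\ \theta-\intpart\theta\}.
\]
By \eqref{hodograph}, $d\circ\Psi$ is comparable to $x_n$. Moreover, for $\gamma\le1+s$, we have $u=O_\gamma(d^a)$ if and only if $u\circ\Psi=O_\gamma(x_n^a)$.

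\subsection{The equation for \texorpdfstring{$\psi$}{psi}}\label{sec:equation}

Given a small $R>0$, take $\zeta\in C^\infty_c((-R,R)^n)$ equal to $1$ near the origin. Let
\[
u_i=(\zeta\circ\Psi^{-1})\,\partial_iw\quad\text{in }\Psi(Q_R),\qquad u_i=0\quad\text{elsewhere},\qquad F_i=Lu_i.
\]
The function $\partial_iw-u_i$ is bounded and vanishes near the origin. Hence $F_i-f_i=K*(\partial_iw-u_i)$ is of class $C^{\intpart\theta+1}$ there, and \emph{$F_i$ satisfies the same bounds as $f_i$ in Lemma \ref{lem:obstacle}}.

For functions $\phi$ on $Q_R$ we define
\[
\cM\phi:=\Big(L\big((\phi\circ\Psi^{-1})\,u_n\big)\Big)\circ\Psi.
\]
Differentiating the first identity in \eqref{hodograph}, we find
\[
(u_n\circ\Psi)\,\partial\psi=-u_e\circ\Psi,\qquad(u_n\circ\Psi)\,\partial_n\psi=\zeta\,x_n^s,
\]
where $u_e=u_i$ and $F_e=F_i$ if $e=e_i$. The first of these relations gives the equation
\begin{equation}\label{equation}
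\cM(\partial\psi)=-F_e\circ\Psi.
\end{equation}
The second one makes $\cM$ explicit. To state this, and to describe the derivatives of \eqref{equation}, we set for $j\ge1$
\[
T_{\chi,\eta}[\phi_1,\dots,\phi_j](x):=\pv\int_{\{y_n>0\}}(\partial_n^{j-1}K)\big(x'-y',\chi(x)-\chi(y)\big)\prod_{i=1}^j\big(\phi_i(x)-\phi_i(y)\big)\,\eta(y)\,y_n^s\,dy.
\]
Let $\phi$ be bounded and locally $C^{1+s}$. In the identity
\[
L(\tilde\phi u_n)(X)=\tilde\phi(X)F_n(X)+\pv\int\big(\tilde\phi(X)-\tilde\phi(Y)\big)K(X-Y)\,u_n(Y)\,dY,\qquad\tilde\phi=\phi\circ\Psi^{-1},
\]
we substitute $Y=\Psi(y)$, $dY=\partial_n\psi\,dy$. The result is
\begin{equation}\label{M}
\cM\phi=T_{\psi,\zeta}[\phi]+(F_n\circ\Psi)\,\phi.
\end{equation}
The substitution does not affect the principal value, because $\Psi$ is locally $C^2$ and the integrand is an odd function of $y-x$ plus an integrable one.

\section{Linear and multilinear estimates}\label{sec:estimates}

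We now prove the two estimates on which the bootstrap is based. Both are stated in the following classes.

\begin{definition}
For $a\in[0,1)$, we write $\phi\in\cX_a$ if $\phi$ is bounded and $\nabla\phi=O_s(x_n^{-a})$. If $\phi$ depends on $h$, the bounds are required to be uniform in $h$.
\end{definition}

Thus $\psi$ and $D_h^\alpha\psi$ belong to $\cX_0$. The classes are invariant under small tangential translations. Integrating $\nabla\phi$ along a path that rises to a height comparable to $|x-y|$, we see that
\begin{equation}\label{holder}
\phi\in\cX_a\qquad\Longrightarrow\qquad|\phi(x)-\phi(y)|\le C|x-y|^{1-a}.
\end{equation}

\subsection{The linearized operator}

The first estimate is a reformulation of Theorems \ref{thm:boundary} and \ref{thm:interior}.

\begin{lemma}\label{lem:linear}
Let $\phi$ be bounded and locally $C^{1+s}$ in $Q_R$. If $\cM\phi=O_{1-s}(x_n^{\alpha-s})$, then $\phi\in\cX_{1-\alpha}$. The resulting bound depends on $\phi$ only through $\sup|\phi|$ and the bound on $\cM\phi$.
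\end{lemma}

\begin{proof}
Let $u=(\phi\circ\Psi^{-1})u_n$. Both $u$ and $u_n$ are bounded and continuous, they vanish outside $\Omega$, and both $Lu$ and $Lu_n$ are $O_{1-s}(d^{\alpha-s})$.

Fix $X\in\Omega$ near the origin, let $r=d(X)$, and let $Z\in\partial\Omega$ be a closest point to $X$. Let $q$ and $q_n$ be the coefficients given by Theorem \ref{thm:boundary}(ii) for $u$ and $u_n$ at $Z$. Since $u_n\ge cd^s$, we have $q_n\ge c$. Hence $\kappa=q/q_n$ is bounded, and
\[
|u(Y)-\kappa u_n(Y)|\le C|Y-Z|^{s+\alpha}\qquad\text{for all }Y\in\R^n.
\]
As $s+\alpha<2s$, Theorem \ref{thm:interior} gives $\|(u-\kappa u_n)(X+r\,\cdot)\|_{C^{1+s}(B_{1/2})}\le Cr^{s+\alpha}$. Multiplying by $1/u_n=O_{1+s}(d^{-s})$, we get
\[
\big\|(\phi\circ\Psi^{-1})(X+r\,\cdot)-\kappa\big\|_{C^{1+s}(B_{1/2})}\le Cr^\alpha.
\]
Therefore $\nabla(\phi\circ\Psi^{-1})=O_s(d^{\alpha-1})$, and the lemma follows.
\end{proof}

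\subsection{The error terms}

The second estimate tells us which errors are admissible in Lemma \ref{lem:linear}.

\begin{lemma}\label{lem:multilinear}
Let $1\le j\le\intpart\theta+1$, and let $\eta$ be a Lipschitz function supported in $[-R,R]^n$. Assume that $\chi\in\cX_0$, $\partial_n\chi\ge c>0$, and $\phi_i\in\cX_{a_i}$, with bounds valid in $Q_{2R}$. If
\[
a_1+\dots+a_j\le1-\alpha,
\]
then $T_{\chi,\eta}[\phi_1,\dots,\phi_j]=O_{1-s}(x_n^{\alpha-s})$, with a constant that depends on $\chi,\eta,\phi_i$ only through the assumed bounds.
\end{lemma}

\begin{proof}
Fix $p$ near the origin, let $r=p_n>0$, and let $x\in B_{r/2}(p)$. Write $\rho=|x-y|$, and observe that $|(x'-y',\chi(x)-\chi(y))|$ is comparable to $\rho$. We split the integral using a smooth cutoff $\xi(\rho/r)$, with $\xi=1$ on $[0,\frac18]$ and $\xi=0$ on $[\frac14,\infty)$.

In the far part we have $\rho\ge r/8$. Hence $y_n\le C\rho$ and, by \eqref{holder},
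\[
|\phi_i(x)-\phi_i(y)|+r|\nabla\phi_i(x)|\le C\rho^{1-a_i}.
\]
Since $\partial_n^{j-1}K$ is $C^1$ and homogeneous of degree $1-j-n-2s$, the integrand $I(x,y)$ satisfies
\[
|I|+r|\nabla_xI|\le C\rho^{1-n-s-\sum a_i}\le C\rho^{\alpha-s-n}.
\]
Integrating over $\{\rho\ge r/8\}$ gives $Cr^{\alpha-s}$, which is the required bound, even in the rescaled $C^1$ norm.

In the near part we rescale, replacing $\chi$, $\phi_i$, $\eta$ by $r^{-1}\chi(r\,\cdot)$, $r^{a_i-1}\phi_i(r\,\cdot)$, $\eta(r\,\cdot)$. This produces the factor $r^{1-s-\sum a_i}\le r^{\alpha-s}$. It is thus enough to bound the near part in $C^{1-s}(B_{1/2}(p))$ when $r=1$ and $\nabla\chi$, $\nabla\phi_i$ are bounded in $C^s(B_{3/4}(p))$. Put $\phi_0=\chi$ and $y=x+\rho\omega$, with $\omega\in\Sn$. The quotients $q_i=(\phi_i(x)-\phi_i(x+\rho\omega))/\rho$ satisfy
\[
|q_i+\omega\cdot\nabla\phi_i(x)|\le C\rho^s,\qquad|\nabla_xq_i|\le C\rho^{s-1}.
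\]
By homogeneity, the near part equals $\int_0^{1/4}\rho^{-2s}H(x,\rho)\,d\rho$, where
\[
H(x,\rho)=\xi(\rho)\int_{\Sn}(\partial_n^{j-1}K)(-\omega',q_0)\,q_1\cdots q_j\,\eta(y)\,y_n^s\,d\omega.
\]
As $K$ is even, the limit of the last integrand as $\rho\to0$ is odd in $\omega$. Hence
\begin{equation}\label{H}
|H|\le C\rho^s,\qquad|\nabla_xH|\le C\rho^{s-1}.
\end{equation}
It follows that the near part is bounded, and that its values at two points at distance $t$ differ by at most
\[
C\int_0^1\rho^{-s}\min\{1,t/\rho\}\,d\rho\le Ct^{1-s}.\qedhere
\]
\end{proof}

Finally, we record how the operators $T$ behave under tangential differentiation. In the variable $z=y-x$ the weight is $(x_n+z_n)_+^s$, which does not depend on $x'$. Therefore
\begin{equation}\label{derivative}
\begin{split}
\partial\,T_{\psi,\eta}[\phi_1,\dots,\phi_j]={}&\sum_{i=1}^jT_{\psi,\eta}[\phi_1,\dots,\partial\phi_i,\dots,\phi_j]\\
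&+T_{\psi,\partial\eta}[\phi_1,\dots,\phi_j]+T_{\psi,\eta}[\partial\psi,\phi_1,\dots,\phi_j]
\end{split}
\end{equation}
and
\begin{equation}\label{difference}
\begin{split}
\Delta_hT_{\psi,\eta}[\phi_1,\dots,\phi_j]={}&\sum_{i=1}^jT_{\psi,\eta}[\phi_1,\dots,\phi_{i-1},\Delta_h\phi_i,\phi_{i+1}^h,\dots,\phi_j^h]\\
&+T_{\psi,\Delta_h\eta}[\phi_1^h,\dots,\phi_j^h]+\int_0^1T_{\psi+\tau\Delta_h\psi,\,\eta^h}[\Delta_h\psi,\phi_1^h,\dots,\phi_j^h]\,d\tau.
\end{split}
\end{equation}
These formulas hold when $j\le\intpart\theta$, $\eta$ is smooth, and all the arguments in brackets are bounded and locally $C^{1+s}$. Indeed, they are the product and chain rules for the integrals truncated to $\{|z|>\varepsilon\}$, and these converge locally uniformly by the first bound in \eqref{H}.

\section{Higher regularity of the free boundary}\label{sec:bootstrap}

We prove Theorem \ref{thm:finite} by induction on the following property, for $\beta\ge1$:
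\begin{equation}\tag{$P_\beta$}
D_h^\gamma\psi\in\cX_{1-\alpha}\qquad\text{for all }0<\gamma\le\beta.
\end{equation}
The existence of the derivatives involved is part of the statement. Letting $h\to0$ and using the Arzel\`a--Ascoli theorem, we see that $(P_\beta)$ implies $\partial^l\psi\in\cX_{1-\alpha}$ for all integers $l\le\beta$.

Let $k=\intpart\beta$. If $\beta>k$, we apply \eqref{holder} to $D_h^\beta\psi$, and if $\beta=k$ we apply it to $\partial^k\psi$. In both cases,
\begin{equation}\label{second}
(P_\beta)\qquad\Longrightarrow\qquad|\Delta_h^2\partial^k\psi|\le Ch^{\beta-k+\alpha}.
\end{equation}

The inductive step is the following.

\begin{proposition}\label{prop:step}
Let $1\le\beta<\beta'<\beta+\alpha$, with $\beta'\le\intpart\beta+1$ and $\beta'\le\theta-\alpha$. Then $(P_\beta)$ implies $(P_{\beta'})$.
\end{proposition}

\begin{proof}
Write $k=\intpart\beta$ and $\beta'=k+\mu$, so that $\mu\in(0,1]$. It suffices to show that
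\[
\phi:=D_h^{\beta'}\psi=h^{-\mu}\Delta_h\partial^k\psi
\]
belongs to $\cX_{1-\alpha}$. This function is locally $C^{1+s}$. It is also bounded uniformly in $h$, by \eqref{second} and Lemma \ref{lem:real}(b), because $\mu<\beta-k+\alpha$. In view of Lemma \ref{lem:linear}, we only have to prove that
\begin{equation}\label{goal}
\cM\phi=O_{1-s}(x_n^{\alpha-s}).
\end{equation}

\smallskip
\emph{Step 1: interpolation.} We claim that, for $0<\gamma\le\beta$,
\begin{equation}\label{intermediate}
D_h^\gamma\psi\in\cX_{a(\gamma)},\qquad a(\gamma):=(1-\alpha)\,\frac{(\gamma-\alpha)_+}{\beta-\alpha}.
\end{equation}
For $\gamma\le\alpha$ this follows from \eqref{initial}. For $\gamma>\alpha$, fix $x$ and distinct points $y,z\in B_{x_n/2}(x)$, and consider the functions
\[
t\mapsto\nabla\psi(y+te)\qquad\text{and}\qquad t\mapsto x_n^s\,\frac{\nabla\psi(y+te)-\nabla\psi(z+te)}{|y-z|^s}
\]
on a fixed small interval. In the notation of Lemma \ref{lem:real}, they satisfy $\|\cdot\|_\alpha\le C$ by \eqref{initial}, and $\|\cdot\|_\beta\le Cx_n^{\alpha-1}$ by $(P_\beta)$. Part (a) of that lemma gives $\|\cdot\|_\gamma\le Cx_n^{-a(\gamma)}$, which is \eqref{intermediate}. Letting $h\to0$, we also get $\partial^l\psi\in\cX_{a(l)}$ for $1\le l\le k$.

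The key property of these exponents is that
\begin{equation}\label{sum}
\max_i\gamma_i\le\beta,\quad\sum_i\gamma_i\le\beta+\alpha\qquad\Longrightarrow\qquad\sum_ia(\gamma_i)\le1-\alpha.
\end{equation}
This is clear if at most one $\gamma_i$ exceeds $\alpha$. Otherwise, $\sum_i(\gamma_i-\alpha)_+\le\beta+\alpha-2\alpha=\beta-\alpha$.

We now choose $R$ so small that all the bounds above hold in $Q_{5R}$. We take $\zeta$ as in Section \ref{sec:equation} and $h<R$. By \eqref{equation} and \eqref{M},
\begin{equation}\label{full}
T_{\psi,\zeta}[\partial\psi]+(F_n\circ\Psi)\,\partial\psi+F_e\circ\Psi=0,
\end{equation}
and we apply $h^{-\mu}\Delta_h\partial^{k-1}$ to this identity.

\smallskip
\emph{Step 2: the nonlocal term.} By \eqref{derivative}, $\partial^{k-1}T_{\psi,\zeta}[\partial\psi]$ is the sum of $T_{\psi,\zeta}[\partial^k\psi]$ and of terms
\[
T_{\psi,\partial^l\zeta}[\partial^{l_1}\psi,\dots,\partial^{l_j}\psi],\qquad l+l_1+\dots+l_j=k,\quad1\le l_i\le k-1.
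\]
We apply $h^{-\mu}\Delta_h$ to each of them, using \eqref{difference}. We obtain $T_{\psi,\zeta}[\phi]$, plus finitely many terms $T_{\chi,\eta}[\phi_1,\dots,\phi_j]$, possibly averaged in $\tau$, with the following properties:
\begin{itemize}
\item $j\le k+1\le\intpart\theta+1$, the function $\eta$ is Lipschitz uniformly in $h$, and $\chi$ is a convex combination of $\psi$ and $\psi^h$;
\item up to a translation, each $\phi_i$ is $\partial^{\gamma_i}\psi$ or $D_h^{\gamma_i}\psi$, where $\gamma_i\le k\le\beta$ and $\sum_i\gamma_i\le k+\mu<\beta+\alpha$.
\end{itemize}
By \eqref{intermediate} and \eqref{sum}, Lemma \ref{lem:multilinear} applies to all these terms, with $2R$ in place of $R$. Hence
\begin{equation}\label{nonlocal}
h^{-\mu}\Delta_h\partial^{k-1}T_{\psi,\zeta}[\partial\psi]=T_{\psi,\zeta}[\phi]+O_{1-s}(x_n^{\alpha-s}).
\end{equation}

\smallskip
\emph{Step 3: the lower order terms.} Let $G$ be a derivative of $F_e$ or $F_n$ of order at most $k-1$, and let $A=G\circ\Psi$. We have $\theta\ge k+\mu+\alpha$ and $|D^2\psi|\le C/x_n$. Thus \eqref{f-bounds}, used with $b=s-\alpha$, $b=s-\alpha+1-\mu$, and $b=s-\alpha+2-\mu$, gives
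\[
|A|\le Cx_n^{\alpha-s},\qquad|\nabla A|+x_n|D^2A|\le Cx_n^{\alpha-s}\,x_n^{\mu-1}.
\]
Join $x$ to $x+he$ by the three segments through $x+he_n$ and $x+he_n+he$. At height $x_n+t$ we have $|\nabla A|\le Cx_n^{\alpha-s}t^{\mu-1}$, and so $|\Delta_hA|\le Ch^\mu x_n^{\alpha-s}$. In addition,
\[
x_n|\nabla\Delta_hA|\le Cx_n^{\alpha-s+\mu}\min\{1,h/x_n\}\le Ch^\mu x_n^{\alpha-s}.
\]
Hence both $A$ and $h^{-\mu}\Delta_hA$ are $O_1(x_n^{\alpha-s})$.

Now apply $h^{-\mu}\Delta_h\partial^{k-1}$ to the last two terms of \eqref{full}. By the product and chain rules, we get $(F_n\circ\Psi)\phi$ plus a finite sum of products. Up to translations, each product consists of one factor $A$ or $h^{-\mu}\Delta_hA$, and of factors $\partial^\gamma\psi$ or $D_h^\gamma\psi$ with $\gamma\le k$. The latter are $O_1(1)$ by $(P_\beta)$, so each product is $O_1(x_n^{\alpha-s})$. Together with \eqref{nonlocal} and \eqref{M}, this proves \eqref{goal}.
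\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The function $\partial\psi$ is bounded and locally $C^{1+s}$, and $\cM(\partial\psi)=O_1(1)$ by \eqref{equation}. Lemma \ref{lem:linear} gives $\partial\psi\in\cX_{1-\alpha}$. For $\gamma\le1$, the function $D_h^\gamma\psi$ is $h^{1-\gamma}$ times an average of translates of $\partial\psi$. Hence $(P_1)$ holds, and finitely many applications of Proposition \ref{prop:step} yield $(P_{\theta-\alpha})$.

Let $k=\intpart\theta$, which equals $\intpart{\theta-\alpha}$ by the choice of $\alpha$. By \eqref{second} we have $|\Delta_h^2\partial^k\psi|\le Ch^{\theta-k}$, and Lemma \ref{lem:real}(b) then gives
\[
|\Delta_h\partial^k\psi|\le Ch^{\theta-k}.
\]
By \eqref{holder}, the functions $\partial^l\psi$ with $l\le k$ are continuous up to $\{x_n=0\}$. Letting $x_n\to0$, we find that $g=\psi(\cdot,0)$ is uniformly $C^\theta$ on the lines parallel to $e$. This holds for each $e\in\{e_1,\dots,e_{n-1}\}$, and therefore $g\in C^\theta$ by Lemma \ref{lem:real}(c).
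\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
The regular points form an open subset of the free boundary. Theorem \ref{thm:finite} applies at each of them, for every noninteger $\theta>2$.
\end{proof}

\appendix

\section{Auxiliary lemmas}

We first collect three classical facts about H\"older functions. For a function $q$ on a compact interval, we write $\|q\|_\gamma=\sup|q|+\sup_h\sup|D_h^\gamma q|$.

\begin{lemma}\label{lem:real}
The following statements hold.
\begin{itemize}
\item[(a)] If $0<\alpha<\beta$ and $\gamma=(1-\vartheta)\alpha+\vartheta\beta$ with $\vartheta\in[0,1]$, then $\|q\|_\gamma\le C\|q\|_\alpha^{1-\vartheta}\|q\|_\beta^\vartheta$.
\item[(b)] Let $0<\mu\le\min\{\nu,1\}$, with $(\mu,\nu)\ne(1,1)$. If $|q|\le1$ and $|\Delta_h^2q|\le h^\nu$ for all $h$, then $|\Delta_hq|\le Ch^\mu$ in any smaller interval.
\item[(c)] Let $\theta\notin\N$, and let $g$ be continuous in an open cube. If the restrictions of $g$ to the lines parallel to the axes are uniformly bounded in $C^\theta$, then $g$ is locally $C^\theta$.
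\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the interpolation inequality \cite[Theorem A.5]{H}.

For (b), we argue as in \cite[Lemma 5.6]{CC}. We iterate the identity $\Delta_h=\frac12\Delta_{2h}-\frac12\Delta_h^2$ until the increment $2^Nh$ is of order one. This gives
\[
|\Delta_hq|\le Ch+h^\nu\sum_{i<N}2^{i(\nu-1)}\le Ch^\mu.
\]

Part (c) is a theorem of Bernstein; we recall the argument. After a cutoff, $g$ has compact support. Mollify $g$ at scale $\varepsilon$ in one variable at a time, using a Schwartz kernel whose Fourier transform has compact support and equals $1$ near $0$. By Taylor's formula, each mollification causes an error of at most $C\varepsilon^\theta$. Thus $g$ is uniformly within $C\varepsilon^\theta$ of a function with spectrum in $B_{C/\varepsilon}$. For $\theta\notin\N$ this property characterizes $C^\theta$.
\end{proof}

It remains to construct the regularized obstacle.

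\begin{proof}[Proof of Lemma \ref{lem:obstacle}]
In this proof, $C^\gamma$ stands for $C^{\gamma-1,1}$ when $\gamma$ is an integer. Let $\tilde\varphi$ be the Whitney extension of the jet of $\varphi$ on the closed set $\Omega^c$ \cite[Chapter VI, \S2]{St}, multiplied by a cutoff equal to $1$ near the origin. Then $\tilde\varphi\in C_c^{\theta+s}(\R^n)\cap C^\infty(\Omega)$ and, near the origin,
\[
|\tilde\varphi-\varphi|\le Cd^{\theta+s},\qquad|D^l\tilde\varphi|\le C_l\,d^{\theta+s-l}\quad\text{for }l\ge\theta+s.
\]
The second bound holds because the Taylor polynomials attached to adjacent Whitney cubes differ there by $O(d^{\theta+s})$. Let $u=\partial_i\tilde\varphi$. Since $L(\partial_iv)=0$ in $\Omega$, we have $f_i=-Lu$. This is bounded, as $\theta+s-1>2s$.

Let $m$ and $b$ be as in \eqref{f-bounds}. Decreasing $b$ if necessary, we may assume that
\[
\gamma:=m+2s-b\in(0,\theta+s-1].
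\]
Then $\gamma<m+2$, $u\in C^\gamma(\R^n)$, and $|D^lu|\le Cd^{\gamma-l}$ for $l\ge\gamma$.

Fix $X\in\Omega$ and let $r=d(X)$. With a smooth radial partition of unity, write $K=K_0+\sum_\rho K_\rho$, where $\rho\in\{r,2r,4r,\dots\}$. Here $K_0$ is supported in $B_{r/2}$, while $K_\rho$ is supported in $\{\rho/4\le|Y|\le\rho\}$ and $|D^mK_\rho|\le C\rho^{-n-2s-m}$. Let $L_0$ and $L_\rho$ be the corresponding operators. First,
\[
|D^mL_0u(X)|\le Cr^{2-2s}\sup_{B_{r/2}(X)}|D^{m+2}u|\le Cr^{-b}.
\]

Next, let $P$ be the Taylor polynomial of $u$ at $X$ of degree $\lceil\gamma\rceil-1\le m+1$. The function $D^mP$ is affine and $K_\rho$ is even, so $D^mL_\rho P=0$. Moreover, $|u-P|\le C\rho^\gamma$ in $B_\rho(X)$ and $|D^m(u-P)(X)|\le Cr^{\gamma-m}$. Hence
\[
|D^mL_\rho u(X)|\le|D^m(u-P)(X)|\int K_\rho+\big|\big(D^mK_\rho*(u-P)\big)(X)\big|\le Cr^{\gamma-m}\rho^{-2s}+C\rho^{-b}.
\]
Summing over $\rho$, we obtain \eqref{f-bounds}. The case $m=b=1$ gives $f_i=O_1(1)$.
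\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} N. Abatangelo and X. Ros-Oton, \emph{Obstacle problems for integro-differential operators: higher regularity of free boundaries}, Adv. Math. 360 (2020), 106931.

\bibitem{BFV} B. Barrios, A. Figalli, and E. Valdinoci, \emph{Bootstrap regularity for integro-differential operators and its application to nonlocal minimal surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 13 (2014), 609--639.

\bibitem{BRW} B. Barrios, X. Ros-Oton, and M. Weidner, \emph{Higher regularity in nonlocal free boundary problems}, arXiv:2507.20581 (2025).

\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem{CRS} L. Caffarelli, X. Ros-Oton, and J. Serra, \emph{Obstacle problems for integro-differential operators: regularity of solutions and free boundaries}, Invent. Math. 208 (2017), 1155--1211.

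\bibitem{CSS} L. Caffarelli, S. Salsa, and L. Silvestre, \emph{Regularity estimates for the solution and the free boundary of the obstacle problem for the fractional Laplacian}, Invent. Math. 171 (2008), 425--461.

\bibitem{DS} D. De Silva and O. Savin, \emph{Boundary Harnack estimates in slit domains and applications to thin free boundary problems}, Rev. Mat. Iberoam. 32 (2016), 891--912.

\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton, \emph{Integro-Differential Elliptic Equations}, Progr. Math. 350, Birkh\"auser, 2024.

\bibitem{H} L. H\"ormander, \emph{The boundary problems of physical geodesy}, Arch. Rational Mech. Anal. 62 (1976), 1--52.

\bibitem{JN} Y. Jhaveri and R. Neumayer, \emph{Higher regularity of the free boundary in the obstacle problem for the fractional Laplacian}, Adv. Math. 311 (2017), 748--795.

\bibitem{KN} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 373--391.

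\bibitem{KPS} H. Koch, A. Petrosyan, and W. Shi, \emph{Higher regularity of the free boundary in the elliptic Signorini problem}, Nonlinear Anal. 126 (2015), 3--44.

\bibitem{KRS} H. Koch, A. R\"uland, and W. Shi, \emph{Higher regularity for the fractional thin obstacle problem}, New York J. Math. 25 (2019), 745--838.

\bibitem{RS16} X. Ros-Oton and J. Serra, \emph{Regularity theory for general stable operators}, J. Differential Equations 260 (2016), 8675--8715.

\bibitem{RS17} X. Ros-Oton and J. Serra, \emph{Boundary regularity estimates for nonlocal elliptic equations in $C^1$ and $C^{1,\alpha}$ domains}, Ann. Mat. Pura Appl. 196 (2017), 1637--1668.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{SW} P. Svinger and M. Weidner, \emph{Optimal regularity of the free boundary for parabolic nonlocal obstacle problems}, arXiv:2612.35098 (2026).

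\bibitem{TTV} S. Terracini, G. Tortone, and S. Vita, \emph{Higher order boundary Harnack principle via degenerate equations}, Arch. Ration. Mech. Anal. 248 (2024), Paper No. 29.

\end{thebibliography}

\end{document}
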